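\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand\PP{\mathbb P}
\newcommand\A{\mathbb A}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\M{\mathcal M}
\newcommand\dd{\mathfrak d}
\newcommand\w{\mathbf w}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\gr{\operatorname{gr}}
\newcommand\im{\operatorname{im}}
\newcommand\mult{\operatorname{Mult}}
\newcommand\trop{\operatorname{trop}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newenvironment{rmk}{\par\smallskip\noindent\textbf{Remark}.}{\par\smallskip}
\newenvironment{exa}{\par\smallskip\noindent\textbf{Example}.}{\par\smallskip}

\title{Honeycombs and the GW/Kronecker correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
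We attach a plane tropical curve to every stable framed representation of the universal covering of the $m$-Kronecker quiver, for all $m$ and all dimension vectors. The representations with a given curve form a constructible set, whose Euler characteristic is the number of rational parametrizations of that curve. So the Euler characteristic of the moduli space is a number of connected rational tropical curves, each counted once. This replaces a signed sum with rational coefficients due to Stoppa. The construction applies to every acyclic quiver. We also give an explicit bijection between stable trees and the tropical curves of Gross, Pandharipande and Siebert, counted with multiplicity, which answers a question of Reineke, Stoppa and Weist.
\end{abstract}
\maketitle

\section{Introduction}
Let $K(m)$ be the quiver with $m$ arrows from a source $v_1$ to a sink $v_2$. Its stable representations of dimension vector $(a,b)$, framed by a line at the source, form a smooth projective variety $\M^{s,B}_{K(m)}(a,b)$ \cite{er}. Combining \cite{gps} and \cite{rein}, Gross and Pandharipande \cite{gp} obtained the GW/Kronecker correspondence: for coprime $a,b$,
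\[
1+\sum_{k\ge1}\chi\big(\M^{s,B}_{K(m)}(ka,kb)\big)z^k
=\exp\Big(\frac am\sum_{k\ge1}\ \sum_{|P_a|=ka,\,|P_b|=kb}kN_{a,b}[(P_a,P_b)]\,z^k\Big).
\]
Here $P_a,P_b$ are ordered partitions of length $m$, and $N_{a,b}[(P_a,P_b)]$ is a Gromov-Witten count of rational curves in $\PP(a,b,1)$. Both \cite{gp} and \cite{rein} ask whether this identity comes from a relation between individual curves and representations.

Stoppa \cite{stoppa} proposed a tropical form of the question. By Weist's localization theorem \cite{weist}, the left hand side can be computed on the universal covering quiver $\widetilde K(m)$, an oriented $m$-regular tree. One would like to turn a framed representation of $\widetilde K(m)$ into a plane tropical curve, and to recover the Euler characteristic by counting the rational ones. Stoppa does this, with some restrictions, for $m=2$. For general $m$ his main theorem concerns a finite subquiver $Q\subset\widetilde K(m)$, framed at a source $o$. For a fixed slope, and up to order $k$, it reads
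\begin{equation}\label{old}
\sum_d\chi\big(\M^{s,o}_Q(d)\big)x^d\equiv
\exp\Big(\sum_{\w}\langle\varepsilon(o),\w\rangle\frac{R_\w}{|\Aut(\w)|}N^{\trop}_{Q,k}(\w)\,x^\w\Big).
\end{equation}
The $R_\w$ are signed fractions. The $N^{\trop}_{Q,k}(\w)$ are signed weighted counts of possibly disconnected curves, and are not claimed to be invariants. For $m\ge3$ no curve is attached to a representation.

In this paper we construct such a correspondence for all $m$. We keep the line arrangement of \cite{stoppa}, with a horizontal line for each source of $Q$ and a vertical line for each sink, but we change the curves. Ours have edges in the directions $(1,0)$, $(0,1)$, $(1,1)$ only, and they leave the arrangement along its lines rather than along a single outgoing leg. We call them \emph{$Q$-curves}. Their images are honeycombs in the sense of Knutson and Tao \cite{kt}. To every $X\in\M^{s,o}_Q(d)$ we attach a honeycomb $H(X)$, and we prove that for every $H$
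\begin{equation}\label{new}
\chi\big(\{X\in\M^{s,o}_Q(d): H(X)=H\}\big)=\#\{\text{rational $Q$-curves with image }H\}.
\end{equation}
Thus $\chi(\M^{s,o}_Q(d))$ is a number of connected rational plane tropical curves, all of multiplicity one, and this number does not depend on the choices made. Conversely each of these curves gives an explicit stable representation with the same honeycomb. There is no condition on $m$, $Q$ or $d$. In fact \eqref{new} holds for every acyclic quiver with a coprime stability condition (Theorem \ref{mainThm}). We do not claim that every $H(X)$ has a rational parametrization: by \eqref{new}, those which have none contribute zero.

We then return to the curves counted by the tropical invariants $N^{\trop}(\w)$ of \cite{gps}. Reineke, Stoppa and Weist \cite{rsw} showed that $N^{\trop}(\w)$ is the number of stable spanning trees of a certain quiver. They matched curves with trees in families of examples, and left the general case open. Theorem \ref{bijection} gives a bijection for all $\w$. Together with \eqref{new}, it expresses each contribution $\chi(\M^{s,o}_Q(d))$ as a count of the curves of \cite{gps} with nonnegative multiplicities (Corollary \ref{contribution}).

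Other formulae for these Euler characteristics have appeared since \cite{stoppa}. Reineke and Weist \cite{rw} refined the correspondence to complete bipartite quivers. The tree formula of \cite{rsw}, the tropical disks of Cheung and Mandel \cite{cm} and the flow trees of Arg\"uz and Bousseau \cite{ab} apply very generally, but they retain fractional multiple cover weights. The tight gradings of Burcroff, Lee and Mou \cite{blm} (see also \cite{blmmr}) give a positive formula for Kronecker and complete bipartite quivers. That formula comes from rank two scattering diagrams, and does not treat general subquivers of $\widetilde K(m)$. To our knowledge none of these works gives a map from representations to curves with the property \eqref{new}.

Several ideas in the proof are borrowed. Deforming a stability condition until an object splits, and then following the pieces, is the mechanism of Denef's split flows \cite{denef}. Our auxiliary strata resemble those of Deodhar \cite{deodhar}. Curves of positive genus drop out for the same reason as in Beauville's count on K3 surfaces \cite{beauville}, and in the ruling decomposition of Graber, Hu and Zaslow \cite{ghz} for sheaves on a torus.

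The paper is organized as follows. Section \ref{prelim} defines $Q$-curves and constructs $H(X)$. Section \ref{main} proves \eqref{new}, first for generic weights and then in general. Section \ref{vertex} contains the comparison with the tropical vertex.

\section{Preliminary notions and constructions}\label{prelim}
We work over $\C$, and $\chi$ is the Euler characteristic with compact support. Throughout, $Q$ is a finite quiver without oriented cycles. We fix a total order on its set of arrows $Q_1$, and an irrational number $\kappa\in(0,1)$.

\subsection{Filtered representations}\label{filtered}
A \emph{filtered representation} is a representation $X$ of $Q$ with a decreasing $\R$-indexed filtration on each space $X_i$. The arrows need not respect the filtrations. The jumps, counted with multiplicity, are the \emph{weights} of $X$. The collection $\lambda$ of the multisets of weights at the various vertices is its \emph{type}. A basis is \emph{adapted} if it splits the filtrations, so that each basis vector has a weight.

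Let $\deg X$ be the sum of all weights. Subrepresentations and quotients carry the induced filtrations. In an adapted basis, the degree of $U\subset X$ is the least total weight of a nonzero Pl\"ucker coordinate of $U$. So it is a continuous function of the weights, and only finitely many such functions occur.

We call $X$ \emph{semistable} if $\deg X=0$ and $\deg U\le0$ for all subrepresentations $U$. It is \emph{stable} if moreover $\deg U<0$ for $U\ne0,X$. We use the following standard facts (see \cite{fw} for filtrations and \cite{king} for quotients). Semistable objects are closed under extensions, and form an abelian category of finite length whose simple objects are the stable ones. Two semistable objects are \emph{S-equivalent} if they have the same stable factors. Stable objects have only scalar automorphisms. Those of type $\lambda$ form a variety $M(\lambda)$, the geometric quotient of an open subset in the product of the representation space with flag varieties. (Irrational weights cause no trouble, since stable points remain stable for nearby rational weights.) If all flags are complete, $M(\lambda)$ carries a universal family.

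A type $\lambda$ is \emph{coprime} if its weights sum to zero, but no proper nonempty subcollection does. Let $|\Aut\lambda|$ be the product of the factorials of the multiplicities of the weights at the various vertices. Suppose that $\lambda$ is coprime, and that $\lambda'$ is a sufficiently close type with distinct weights of sum zero. Then corresponding partial sums have the same sign, so there is a surjection
\begin{equation}\label{flag}
\pi\colon M(\lambda')\to M(\lambda).
\end{equation}
Its fibres are the varieties of complete flags refining the given filtrations. They have Euler characteristic $|\Aut\lambda|$.

\begin{exa}
If all weights at $i$ equal $\theta_i$, we recover King's $\theta$-stability. Framings are also included. Let $Q$ be bipartite, and let $d$ have total dimension $a$ on the sources and $b$ on the sinks. Put $\theta_i=b$ on sources and $\theta_i=-a$ on sinks. Set $n=a+b$, and choose $0<\delta<1/n$ and a vertex $o$ with $d_o>0$. Let $\lambda(d,o)$ be the type in which all weights at $i$ equal $\theta_i-\delta$, except that one weight at $o$ equals $\theta_o+(n-1)\delta$. A filtration of this type is a line $L\subset X_o$, and
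\[
\deg U=\theta(U)-\delta\dim U+n\delta\dim(L\cap U).
\]
So $\lambda(d,o)$ is coprime. Stability means that $\theta(U)\le0$ for all $U$, with strict inequality if $L\subset U\ne X$. This is the framed stability of \cite{er}, and therefore
\begin{equation}\label{framed}
M(\lambda(d,o))=\M^{s,o}_Q(d).
\end{equation}
\end{exa}

\subsection{$Q$-curves and honeycombs}\label{curves}
The \emph{time} of a point $(x,y)\in\R^2$ is $\kappa x+(1-\kappa)y$. Let $\ell_t$ be the line of points of time $t$. We let $t$ run through $\R$ once for each arrow, in the chosen order. In other words we use the lexicographically ordered set $Q_1\times\R$.

A \emph{$Q$-curve} $h$ of type $\lambda$ consists of the following data.
\begin{enumerate}
\item[$\bullet$] A finite connected quiver $T$ with a morphism to $Q$. We call its vertices \emph{strands} and its arrows \emph{contacts}.
\item[$\bullet$] An initial weight $\lambda_k$ for each strand $k$. The strands over $i\in Q_0$ carry exactly the weights of $\lambda$ at $i$.
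\item[$\bullet$] For each contact $e$ over $\alpha\in Q_1$, a compact interval $I_e\subset\{\alpha\}\times\R$ of positive length.
\end{enumerate}
The weight $w_k$ of a strand starts at $\lambda_k$. It decreases at unit speed during the contacts with tail $k$, increases at unit speed during those with head $k$, and is otherwise constant. We require that:
\begin{enumerate}
\item[(C1)] contacts which share a strand have disjoint intervals;
\item[(C2)] during a contact $k\to l$ the point $(w_l,-w_k)$ lies on $\ell_t$;
\item[(C3)] the final value of every $w_k$ is zero.
\end{enumerate}

These data describe a tropical curve. Take a plane for each arrow $\alpha\colon i\to j$. At time $t$, place a strand $k$ over $i$ at the point of $\ell_t$ with $y=-w_k$, and a strand $l$ over $j$ at the point of $\ell_t$ with $x=w_l$. Then $k$ travels east and $l$ travels north, except that two strands in contact travel together in the direction $(1,1)$. Gluing strands along their contacts gives a trivalent graph, homotopy equivalent to $T$. With all edges of weight $1$ it is balanced, and every vertex has multiplicity $1$. The \emph{genus} of $h$ is $b_1(T)$, and $h$ is \emph{rational} if $T$ is a tree.

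The \emph{image} of $h$ is the resulting collection of plane graphs, in which overlapping edges are counted with multiplicity. We call such a collection a \emph{honeycomb}. Knowing the image is the same as knowing the multisets of weights, at all vertices of $Q$, as functions of time.

Rational curves have a simple description. In a tree $T$, the \emph{branch} at a strand $l$ through an adjacent contact $f$ is the component of $T\setminus f$ which does not contain $l$. For a set $B$ of strands we write $\lambda(B)=\sum_{k\in B}\lambda_k$.

\begin{lem}\label{trees}
Let the weights of $\lambda$ sum to zero. A rational $Q$-curve of type $\lambda$ is the same as a tree $T\to Q$ with initial weights, together with a total order on the contacts at each strand, compatible with the order of $Q_1$, subject to two conditions.
\begin{enumerate}
\item[(i)] For each contact $e$, the component $B$ of $T\setminus e$ containing the tail of $e$ has $\lambda(B)>0$.
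\item[(ii)] Let $e<e'$ be consecutive contacts at a strand $k$ which lie over the same arrow, and let $l,l'$ be their other ends. Let $B$ consist of $l'$, the branches at $l'$ preceding $e'$, and the branches at $l$ following $e$. Then $\lambda(B)>0$ if $k$ is the tail of $e$, and $\lambda(B)<0$ if it is the head.
\end{enumerate}
If $\lambda,\lambda'$ are as in \eqref{flag}, the rational curves of type $\lambda'$ map $|\Aut\lambda|$-to-one onto those of type $\lambda$, and their images converge as $\lambda'\to\lambda$.
\end{lem}
\begin{proof}
On a tree, (C3) says that the length of $I_e$ is the number $\lambda(B)$ in (i). So each contact changes the weight of a strand by the initial weight of the corresponding branch. Given the orders, (C2) now determines the intervals. It remains to require that $I_e$ ends before $I_{e'}$ begins, for consecutive $e<e'$. This is automatic over different arrows. Over the same arrow it is a condition on the sign of
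\[
w_{l'}(\text{start of }e')-w_l(\text{end of }e),
\]
namely positive if $k$ is the tail and negative if $k$ is the head. By (C3) this difference is the number $\lambda(B)$ in (ii).

All the sets $B$ are proper and nonempty. So for coprime $\lambda$ the conditions are unaffected by a small perturbation. Finally, an automorphism of an oriented tree fixes a vertex, and if it also preserves the orders it is the identity. Hence the $|\Aut\lambda|$ ways of distributing the perturbed weights give nonisomorphic curves.
\end{proof}

We write $N_Q(\lambda)$ for the number of rational $Q$-curves of type $\lambda$, up to isomorphism.

\begin{exa}
Take $K(m)$ with dimension vector $(2,3)$, and weights $3$ at the source and $-2$ at the sink. By (i) the tree must be
\[
l_1\xleftarrow{\,e_1\,}k_1\xrightarrow{\,e_2\,}l_2\xleftarrow{\,e_3\,}k_2\xrightarrow{\,e_4\,}l_3,
\]
and by symmetry we may assume $e_2<e_3$ at $l_2$. Let $e_s$ lie over the arrow $\alpha_s$. Condition (ii) excludes $\alpha_1=\alpha_2$ and $\alpha_3=\alpha_4$. It allows $\alpha_2=\alpha_3$ exactly when $\alpha_4<\alpha_2<\alpha_1$. So there are $\binom m2(m-1)^2+\binom m3$ curves. For $m=3$ we find $13$, the known Euler characteristic of this Kronecker moduli space.
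\end{exa}

\subsection{Line arrangements}\label{lines}
Suppose that $Q$ is bipartite and has no multiple arrows, as is the case for $Q\subset\widetilde K(m)$. Then the planes above fit together into one. Let $\Lambda$ be the largest absolute value of a weight of $\lambda$. Choose a horizontal line $\dd_i$ for each source and a vertical line $\dd_j$ for each sink, with parallel lines more than $2\Lambda$ apart. Order the arrows $i\to j$ lexicographically by the points $\dd_i\cap\dd_j$.

Each $w_k$ is now monotone, so all contacts lie in the square $[-\Lambda,0]^2$. Translate the square of $i\to j$ so that its upper right corner is $\dd_i\cap\dd_j$, and join successive squares along the strands. In this way rational $Q$-curves become exactly the trivalent rational plane tropical curves with these properties:
\begin{enumerate}
\item[$\bullet$] all edges have weight $1$ and direction $(1,0)$, $(0,1)$ or $(1,1)$;
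\item[$\bullet$] every diagonal edge lies in the square of an arrow;
\item[$\bullet$] for each weight $u$ at a source $i$, one leg arrives from the west along $\dd_i-(0,u)$ and one leaves to the east along $\dd_i$;
\item[$\bullet$] for each weight $u$ at a sink $j$, one leg arrives from the south along $\dd_j+(u,0)$ and one leaves to the north along $\dd_j$;
\item[$\bullet$] there are no other legs.
\end{enumerate}
To go back, take as strands the maximal paths made of horizontal and diagonal edges, and those made of vertical and diagonal edges.

\subsection{The honeycomb of a representation}\label{sweeps}
Let $X$ be a filtered representation and $\alpha\colon i\to j$ an arrow. In an adapted basis, consider the entry of $X_\alpha$ from a vector of weight $u$ to a vector of weight $v$. We place it at the point $(v,-u)$, so that it has a time. We say that $X$ is \emph{clear} at $t$ if all nonzero entries of $X_\alpha$ have time at least $t$. This means that $X_\alpha$ is a filtered map after an increasing affine change of indices. So the condition is independent of the basis and passes to subquotients. When it holds, the entries of time $t$ define a map
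\[
\overline X_\alpha\colon\gr X_i\to\gr X_j.
\]
By Gaussian elimination there is an adapted basis in which $X_\alpha$ has at most one nonzero entry in each row and column. We call such a basis \emph{normal}, and these entries \emph{pivots}.

A \emph{sweep} along $\alpha$ is a subdivision of $\R$ into finitely many closed intervals, together with a family of semistable objects $X(t)$ on each interval, such that $X(t)$ is clear at $t$ and the following hold.
\begin{enumerate}
\item[(S1)] On each interval the underlying representation and a normal basis stay fixed. Each pivot is either at rest, or stays on $\ell_t$ and moves with velocity $(1,1)$. All other weights are constant.
\item[(S2)] The two values at a common endpoint are S-equivalent.
\item[(S3)] Nothing moves on the unbounded intervals.
\end{enumerate}

\begin{lem}\label{sweep}
Every semistable $X$ is the initial value of a sweep along $\alpha$. The S-equivalence class of $X(t)$ depends only on $t$ and on the S-equivalence class of $X$.
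\end{lem}
\begin{proof}
The object $X$ is clear for $t\ll0$. We show by induction on the dimension that a semistable object which is clear at $t_0$ can be swept from $t_0$ on. By (S2) we may treat its stable factors separately, so assume that it is stable. If $X_\alpha=0$ nothing needs to move. Otherwise fix a normal basis, and let each pivot rest until $\ell_t$ reaches it and move from then on. The spaces at the vertices reachable from $j$ form a subrepresentation. It does not contain $X_i$, so its degree tends to $+\infty$. Hence there is a first time at which the object is not stable. It is then semistable, and the induction applies to its stable factors.

For uniqueness, subdivide two sweeps so that they have the same intervals, and so that the order of the weights at each vertex is constant inside each interval. Consider a bounded interval $[t,t']$, and let $Y$ be the value of one sweep at $t$. The moving pivots are exactly those of time $t$. So the value at $t+\tau$ is the object $P_\tau Y$ obtained by lowering the weights of $\gr Y_i/\ker\overline Y_\alpha$ by $\tau$, and raising those of $\im\overline Y_\alpha$ by $\tau$. This operation changes the degree of a subrepresentation $U$ by
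\[
\tau\Big(\dim\big(\gr U_j\cap\im\overline Y_\alpha\big)-\dim\overline Y_\alpha(\gr U_i)\Big)\ \ge\ 0.
\]
If $\deg U=0$ in $Y$, the semistability of $P_\tau Y$ forces this number to vanish. Then the kernels and the images of $\overline U_\alpha$, $\overline Y_\alpha$, $\overline{(Y/U)}_\alpha$ form short exact sequences. So $P_\tau Y$ is an extension of $P_\tau(Y/U)$ by $P_\tau U$, both of degree zero. By induction on the length, $P_\tau Y$ is S-equivalent to the sum of the objects $P_\tau Y'$ over the stable factors $Y'$ of $Y$. Thus two sweeps which are S-equivalent at $t$ remain so on $[t,t']$.
\end{proof}

Now sweep a semistable $X$ along all the arrows in order, starting each sweep where the previous one ends. By Lemma \ref{sweep} the multisets of weights, as functions of time, depend only on $X$. They trace out weighted plane graphs as in section \ref{curves}. We call these the \emph{honeycomb of $X$}, and denote them by $H(X)$.

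\section{Main results}\label{main}
We first follow the sweeps when the weights are generic. A \emph{state} $\sigma$ consists of a finite set $\Sigma$ of strands over $Q_0$, an arrow $\alpha\colon i\to j$, a time $t$, weights $w_k$ of sum zero, and a set $C$ of pairwise disjoint contacts $k\to l$ over $\alpha$ satisfying (C2). Strands which belong to no contact are \emph{free}.

The \emph{parameters} of $\sigma$ are the weights of the free strands, and the numbers $c_e=w_k+w_l$ for $e=(k\to l)\in C$. We let $t$ vary with the parameters fixed, so that on a contact
\[
w_k=\kappa c_e-t,\qquad w_l=(1-\kappa)c_e+t.
\]
The parameters sum to zero. We call $\sigma$ \emph{generic} if, up to scale, this is the only linear relation among them over $\Q(\kappa)$. Taking $C=\emptyset$ defines generic types. They are coprime, and dense among the types of total weight zero.

A set $A\subset\Sigma$ is \emph{closed} if it contains the head of every contact whose tail it contains. It \emph{cuts} the contacts of which it contains only the head. If there are $r$ of these, the total weight $w(A)$ grows with speed $r$. There are three kinds of \emph{events}.
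\begin{enumerate}
\item[(a)] A \emph{meeting}: for free strands $k$ over $i$ and $l$ over $j$, the point $(w_l,-w_k)$ lies on $\ell_t$. This happens at $t=\kappa(w_k+w_l)-w_k$.
\item[(b)] A \emph{crossing}: the tail of a contact $e$ has the same weight as a free strand $k'$ over $i$, or its head has the same weight as a free strand $l'$ over $j$. This happens at $t=\kappa c_e-w_{k'}$, respectively $t=\kappa c_e+(w_{l'}-c_e)$.
\item[(c)] A \emph{wall}: $w(A)=0$ for a closed set $A$ cutting $r\ge1$ contacts. This happens at
\[
t=\frac\kappa r\sum_{e\text{ cut}}c_e-\frac1r\sum p,
\]
where $p$ runs over the parameters of the free strands and contacts which meet $A$.
\end{enumerate}

\begin{lem}\label{distinct}
Distinct events of a generic state occur at distinct times.
\end{lem}
\begin{proof}
Each time has been written as $\kappa L+L'$, where $L,L'$ are rational linear forms in the parameters. Suppose that two times agree. Since $\sigma$ is generic and $\kappa$ is irrational, the difference of the two forms $L$ has all its coefficients equal. The same holds for the two forms $L'$.

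For two meetings both differences have coefficient sum zero, so they vanish and the meetings coincide. For a meeting and an event of another kind, the difference of the forms $L$ has coefficients of both signs, which is impossible.

In the remaining cases both forms $L$ have coefficient sum $1$, so they are equal. Hence the events involve the same $r$ contacts, with $r=1$ for a crossing. Let $e$ be one of them. The coefficient of $c_e$ in $L'$ is $0$ for a crossing at the tail, and $-1/r$ otherwise. If exactly one event is a crossing at the tail, its form $L'$ minus the other has coefficient $1$ at $c_e$ and at most $0$ at $w_{k'}$, which is impossible. Otherwise the forms $L'$ are equal, and so are the events.
\end{proof}

Let $\sigma$ be generic, at a time which is not an event. Then strands over the same vertex have distinct weights, the contacts are the only matrix entries of time $t$, and $w(A)\ne0$ for every closed $A\ne\emptyset,\Sigma$. Define $M_\sigma\subset M(w)$ to be the locally closed set of those $X$ for which
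\begin{equation}\label{matrix}
\begin{gathered}
X_\beta=0\text{ for }\beta<\alpha,\qquad X\text{ is clear at }t,\\
\text{the entry }x_e\text{ of }\overline X_\alpha\text{ is nonzero for all }e\in C.
\end{gathered}
\end{equation}
Under these conditions the weights of a subrepresentation $U$ form a closed subset of $\Sigma$, because $\overline X_\alpha(\gr U_i)\subset\gr U_j$. It follows that $M_\sigma$, as a variety of representations with complete flags, is constant between events.

\begin{lem}\label{events}
Let $\sigma^-$ and $\sigma^+$ be the same generic state just before and just after an event at time $t_0$.
\begin{enumerate}
\item[(a)] At a meeting of $k$ and $l$ we have $M_{\sigma^-}=M_{\sigma^+}\sqcup M_{\sigma'}$, where $\sigma'$ is obtained by adding the contact $k\to l$ at $t_0$.
\item[(b)] At a crossing there is an $\A^1$-bundle $M_{\sigma^-}\to M_{\sigma^+}$ which preserves the filtered representation at $t_0$.
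\item[(c)] At a wall $A$, put $B=\Sigma\setminus A$, and let $\sigma_A,\sigma_B$ be the states obtained at $t_0$ by deleting the $r$ cut contacts. Then $M_{\sigma^-}=M_{\sigma^+}\sqcup Z$. Each $X\in Z$ has a unique subrepresentation $U$ with weights $A$. The map $X\mapsto(U,X/U)$ identifies $Z$, up to a bijective morphism, with a bundle over $M_{\sigma_A}\times M_{\sigma_B}$ with fibre $(\C^*)^{r-1}\times\A^N$, for some $N$.
\end{enumerate}
The states $\sigma',\sigma_A,\sigma_B$ are generic and have no event at $t_0$.
\end{lem}
\begin{proof}
We begin with the last sentence. The state $\sigma'$ is generic because two parameters are replaced by their sum. The parameters of $\sigma_A$ are some old ones, say $s$ of them, and the $r$ numbers $(1-\kappa)c_e+t_0$ for the cut contacts. Their span contains the $s$ old parameters and $r-1$ differences $c_e-c_{e'}$. These are independent, since in any relation among them the coefficients of the cut contacts sum to zero. So $\sigma_A$ is generic, and similarly $\sigma_B$.

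A meeting or crossing of a new state at $t_0$ would contradict the genericity of the old state or Lemma \ref{distinct}. The same goes for walls. Indeed closed sets of $\sigma'$ and $\sigma_A$ are closed for the old state, and so is $A\cup B'$ when $B'$ is closed for $\sigma_B$.

(a) At $t_0$ the entry from $k$ to $l$ becomes an entry of $\overline X_\alpha$. If it vanishes, $X$ remains clear and lies in $M_{\sigma^+}$. If not, $X$ lies in $M_{\sigma'}$. No closed set changes sign, so stability is unaffected.

(b) Suppose that the tail of $e=(k\to l)$ crosses $k'$. At $t_0$ the graded piece $G$ of $X_i$ of weight $w_k$ has dimension two, and $\overline X_\alpha$ gives a nonzero linear form on $G$. Just before $t_0$ we have $w_k>w_{k'}$. The flag then chooses a line in $G$, and \eqref{matrix} says that this line is not the kernel of the form. Just after $t_0$ we have $w_k<w_{k'}$, and \eqref{matrix} says that the chosen line is the kernel. The other conditions in \eqref{matrix} are the same on both sides. Stability before, at and after $t_0$ are equivalent, because no proper nonempty closed set has weight zero at $t_0$. So replacing the line by the kernel is a bundle with fibre $\PP^1$ minus a point. A crossing at the head is the same, with the image of $\overline X_\alpha$ in place of the kernel.

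(c) Only $w(A)$ changes sign, from negative to positive. So $M_{\sigma^+}\subset M_{\sigma^-}$, and the complement $Z$ consists of those $X$ which have a subrepresentation $U$ with weights $A$. At $t_0$ such an $X$ is semistable, and every proper nonzero subrepresentation of degree zero has weights $A$. Hence $U$ and $W=X/U$ are stable at $t_0$, and they lie in $M_{\sigma_A}$ and $M_{\sigma_B}$. They have different types, so there are no nonzero morphisms between them. For the same reason any other choice of $U$ maps to zero in $W$, so $U$ is unique.

Conversely, fix $U\in M_{\sigma_A}$ and $W\in M_{\sigma_B}$. Let $E^0$ be the space of tuples of filtered maps $W_q\to U_q$, for $q\in Q_0$. Let $E^1$ be the space of tuples of maps $W_q\to U_{q'}$, one for each arrow $\beta\colon q\to q'$ with $\beta\ge\alpha$, such that the component at $\alpha$ is clear at $t_0$. The extensions of $W$ by $U$ satisfying the first line of \eqref{matrix} are classified by the cokernel $E$ of
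\[
\partial\colon E^0\to E^1,\qquad(\partial\phi)_\beta=U_\beta\phi_q-\phi_{q'}W_\beta.
\]
The map $\partial$ is injective, so $E$ is a vector bundle over $M_{\sigma_A}\times M_{\sigma_B}$. At each vertex $U$ and $W$ have no weight in common, so $\phi$ strictly increases weights. Therefore $(\partial\phi)_\alpha$ has no nonzero entry of time $t_0$, and the entries $x_e$ of the cut contacts define a surjection $E\to\C^r$.

An extension in which all these $x_e$ are nonzero satisfies \eqref{matrix} and is semistable at $t_0$. Each of its proper nonzero subrepresentations has negative degree at $t_0$, or has weights $A$. So it is stable just before $t_0$, and lies in $Z$. Since $U$ is unique and $U,W$ have only scalar automorphisms, two classes give isomorphic objects exactly when they are proportional. Thus $Z$ is the bijective image of the subset of $\PP(E)$ where all $x_e$ are nonzero.
\end{proof}

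A rational $Q$-curve $h$ determines a filtered representation $X_h$, its \emph{tree module}. It has an adapted basis indexed by the strands, with the initial weights. There is a matrix entry $1$ for each contact, and all other entries are zero.

\begin{lem}\label{generic}
Let $\lambda$ be generic. Then $M(\lambda)$ is a disjoint union of constructible sets $S_h$, indexed by a finite set of $Q$-curves of type $\lambda$ which includes all the rational ones. Every $X\in S_h$ has sweeps whose weights are those of $h$. If $h$ has positive genus then $\chi(S_h)=0$. If $h$ is rational then $\chi(S_h)=1$ and $X_h\in S_h$.
\end{lem}
\begin{proof}
Start at the first arrow with $t\ll0$ and no contacts, so that $M_\sigma=M(\lambda)$. Apply Lemma \ref{events} at each event. At a meeting we either start a contact or not. At a wall we either continue, or \emph{split} into $\sigma_A$ and $\sigma_B$ and follow each separately. Starting a contact lowers the number of parameters, and splitting lowers the number of strands. So there are only finitely many events.

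Consider a state after its last event for an arrow $\alpha\colon i\to j$. If $C\ne\emptyset$, the subrepresentation on the vertices reachable from $j$ has degree tending to $+\infty$, so $M_\sigma$ is empty. If $C=\emptyset$, then \eqref{matrix} forces $X_\alpha=0$, and we pass to the next arrow with $t\ll0$. After the last arrow all maps are zero. Then $M_\sigma$ is a point if $\sigma$ has a single strand, and is empty otherwise.

Call a system of choices a \emph{history} if it leaves no contact open at the end of any arrow, and finishes with single strands. Each $X\in M(\lambda)$ follows exactly one history. The direct sum of the pieces obtained from $X$ forms a sweep along each arrow. Indeed in a normal basis the contacts are the moving pivots, and at an event a piece is either unchanged or replaced by $U\oplus X/U$.

Let $n$ be the number of strands. A history has $n-1$ splittings, and each contact ends at one of them. Since every splitting cuts at least one contact, the strands and contacts form a connected quiver. Conditions (C1)--(C3) hold by construction, and by the last sentence of Lemma \ref{events}. So a history gives a $Q$-curve $h$, of genus
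\[
g=\sum_{\text{splittings}}(r-1).
\]
The history can be recovered from $h$, because its states at a given time are the components of the quiver of contacts which have not yet ended. Let $S_h$ be the set of $X$ following this history. By Lemma \ref{events}, up to bijective morphisms $S_h$ is built from points by taking products and bundles, with fibres $\A^1$ or $(\C^*)^{r-1}\times\A^N$. So $\chi(S_h)$ is $1$ if $g=0$, and $0$ if $g>0$.

Now let $h$ be any rational $Q$-curve of type $\lambda$. At each time consider the components of the forest of contacts which have not yet ended. By (C3) each component has total weight zero, so with its current contacts it is a state. The start of a contact is a meeting of this state, by (C1). When a contact $e$ ends, the part $A$ of its component on the side of its head is closed and cuts only $e$. Moreover $w(A)=0$, since $w(A)$ never changes afterwards. So this is a wall with $r=1$. By induction, using Lemmas \ref{distinct} and \ref{events}, the states are generic and in each of them these changes occur one at a time. Hence $h$ comes from a history.

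For each state $\sigma$ of this history, let $X_\sigma$ be the tree module of the corresponding component, with the current weights. For a contact $e=(k\to l)$ over the current arrow, the function $\kappa w_l-(1-\kappa)w_k-t$ is nonincreasing and vanishes on $I_e$. It is therefore nonnegative until $e$ ends, and so $X_\sigma$ satisfies \eqref{matrix}.

We check by backward induction that $X_\sigma$ lies in $M_\sigma$ and follows the history. This is trivial for single strands. At a meeting, or at a wall without splitting, the flagged representation does not change, and we use the inclusions in Lemma \ref{events}. At a crossing, $X_{\sigma^-}$ lies in the fibre over $X_{\sigma^+}$. At a splitting, $X_{\sigma^-}$ is an extension of $X_{\sigma_B}$ by $X_{\sigma_A}$ with $x_e=1$. Thus $X_h\in S_h$.
\end{proof}

We now remove the genericity assumption, and with it the complete flags.

\begin{thm}\label{mainThm}
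Let $Q$ be a finite acyclic quiver and $\lambda$ a coprime type. The map $X\mapsto H(X)$ takes finitely many values on $M(\lambda)$, and has constructible fibres. For every honeycomb $H$,
\[
\chi\big(\{X\in M(\lambda):H(X)=H\}\big)=\#\{\text{rational $Q$-curves of type $\lambda$ with image }H\}.
\]
In particular $\chi(M(\lambda))=N_Q(\lambda)$. For every rational $Q$-curve $h$ the tree module $X_h$ is stable, and $H(X_h)$ is the image of $h$. Moreover $h$ is determined by the tree $T\to Q$ and its initial weights.
\end{thm}
\begin{proof}
Choose generic types $\lambda^\nu\to\lambda$. All times and weights in the proof of Lemma \ref{generic} are linear forms in $\lambda^\nu$ and $t$, determined by the preceding choices. So the whole construction depends on $\lambda^\nu$ only through the signs of finitely many linear forms. After passing to a subsequence these signs are constant. Then the variety $M'=M(\lambda^\nu)$, the map $\pi\colon M'\to M(\lambda)$ of \eqref{flag}, the histories and the sets $S_h$ are independent of $\nu$. So are the flagged representations successively obtained from a point of $M'$. The times and weights of a history $h$ converge, and we write $\overline H(h)$ for the honeycomb traced by the limiting weights.

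Let $X'\in S_h$. Keep the flagged representations and normal bases in its sweeps, and let the times and weights tend to their limits. Semistability, clearness, (S1) and (S3) are preserved. At a meeting or crossing, the two limiting filtered representations still coincide. At a splitting the subrepresentation $U$ still has degree zero, so (S2) is preserved too. Some intervals may shrink to points, and we omit them, using that S-equivalence is transitive. The result is a sequence of sweeps with initial value $\pi(X')$. By Lemma \ref{sweep},
\[
H(\pi(X'))=\overline H(h).
\]

Let $M_H\subset M(\lambda)$ be the fibre over $H$. We have shown that $\pi^{-1}(M_H)$ is the union of the $S_h$ with $\overline H(h)=H$. Hence there are finitely many nonempty $M_H$, and they are constructible. By Lemma \ref{generic},
\[
|\Aut\lambda|\cdot\chi(M_H)=\#\{h\text{ rational of type }\lambda^\nu:\overline H(h)=H\}.
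\]
By Lemma \ref{trees}, the right hand side is $|\Aut\lambda|$ times the number of rational curves of type $\lambda$ with image $H$. This proves the formula.

Finally let $h$ be rational of type $\lambda$, and let $h'$ be a perturbation of type $\lambda^\nu$. Then $X_h=\pi(X_{h'})$ is stable, and its honeycomb is $\overline H(h')$, the image of $h$. The point $X_{h'}$ depends only on the tree and the initial weights. Since it lies in $S_{h'}$ and the strata are disjoint, it determines $h'$, and hence $h$.
\end{proof}

\begin{rmk}
The honeycomb $H(X)$ may depend on $\kappa$ and on the order of the arrows. By the theorem, the number $N_Q(\lambda)$ does not. If every arrow has an end of dimension at most one, a state has at most one contact. Then all splittings have $r=1$, and every $H(X)$ is the image of a rational curve.
\end{rmk}

The next result is our replacement for \eqref{old}.

\begin{cor}\label{cover}
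Let $Q\subset\widetilde K(m)$ be any finite subquiver, $d$ a dimension vector, and $o$ a vertex with $d_o>0$. Then
\[
\chi\big(\M^{s,o}_Q(d)\big)=N_Q(\lambda(d,o)),
\]
the number of rational plane tropical curves described in section \ref{lines}. If $o$ is a fixed source of $\widetilde K(m)$ and $a\ge1$, then
\[
\chi\big(\M^{s,B}_{K(m)}(a,b)\big)=\sum_d N_{\operatorname{supp}d}(\lambda(d,o)),
\]
where $d$ runs over the dimension vectors of $\widetilde K(m)$ which lie over $(a,b)$ and have $d_o>0$.
\end{cor}
\begin{proof}
The first claim is Theorem \ref{mainThm} with \eqref{framed}. For the second, apply the theorem to $K(m)$. A tree over $K(m)$ lifts uniquely to $\widetilde K(m)$ once its framed strand is sent to $o$. Order the arrows upstairs compatibly with those of $K(m)$. A covering is bijective on the arrows at each vertex, so the conditions of Lemma \ref{trees} are the same for a tree and for its lift.
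\end{proof}

So Weist's formula reflects the fact that a rational curve lifts to the universal cover. We can also reach the Gromov-Witten invariants themselves. Let $K(m,m)$ be the complete bipartite quiver with $m$ sources and $m$ sinks, whose line arrangement is an $m\times m$ grid.

\begin{cor}
Let $|P_a|=a$ and $|P_b|=b$ be coprime. Let $\lambda$ be the type for $K(m,m)$ with dimension vector $(P_a,P_b)$, and weights $b$ at the sources and $-a$ at the sinks. Then $N_{a,b}[(P_a,P_b)]=N_{K(m,m)}(\lambda)$.
\end{cor}
\begin{proof}
The type $\lambda$ is coprime, and \cite{rw} Corollary 9.1 states that $N_{a,b}[(P_a,P_b)]=\chi(M(\lambda))$.
\end{proof}

\section{Connection with the tropical vertex}\label{vertex}
Let $\w=(\w_1,\w_2)$ be a pair of weight vectors, and let $\Sigma$ index their entries $\omega_k$. Put $v_k=(\omega_k,0)$ for the entries of $\w_1$, and $v_k=(0,\omega_k)$ for those of $\w_2$. Choose real numbers $\rho_k$ which are linearly independent over $\Q$. For a nonempty $A\subset\Sigma$ and $p\in\R^2$, set
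\[
v_A=\sum_{k\in A}v_k,\qquad
\vartheta_A(p)=v_A\wedge p+\sum_{k\in A}\rho_k,\qquad
\dd_A=\{\vartheta_A=0\}.
\]

As in \cite{gps} Section 2.3, let $\mathcal S(\w)$ be the set of trivalent rational tropical curves with an incoming leg of weight $\omega_k$ on each line $\dd_k$, and one outgoing leg. By balancing, an edge fed by the set of legs $A$ lies on $\dd_A$ and points along $v_A$. A vertex $V$ joining $A$ and $B$ has multiplicity $\mult_V=|v_A\wedge v_B|$. The invariant $N^{\trop}(\w)$ is the sum over $\gamma\in\mathcal S(\w)$ of $\mult(\gamma)=\prod_V\mult_V$. An \emph{$m$-marking} of $\gamma$ is a choice of an integer in $\{1,\dots,m\mult_V\}$ at each vertex.

Let $\mathcal N$ be the quiver with vertex set $\Sigma$, and $m\omega_k\omega_l$ arrows from each entry $k$ of $\w_1$ to each entry $l$ of $\w_2$. For $m=1$ this is the quiver of \cite{rsw}. As always its arrows are ordered. If $n(B,A)$ is the number of arrows from $B$ to a disjoint set $A$, then
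\begin{equation}\label{arrows}
n(B,A)-n(A,B)=m\,v_B\wedge v_A.
\end{equation}
For $p\in\dd_\Sigma$, call a spanning tree of $\mathcal N$ \emph{$p$-stable} if $\vartheta_B(p)>0$ whenever $B$ is the tail side of one of its edges. By Lemma \ref{trees}, these trees are the rational $\mathcal N$-curves with a single strand, of weight $\vartheta_k(p)$, over each $k$. We say \emph{stable} when $p$ lies far out on $\dd_\Sigma$ in the direction $v_\Sigma$.

We turn a stable tree into a marked curve as follows. Move $p$ backwards along $\dd_\Sigma$, drawing an edge, until $\vartheta_B(p)=0$ for the tail side $B$ of some edge $e$ of the tree. Let $A$ be its head side, and suppose that $e$ is the $s$-th arrow from $B$ to $A$.
\begin{enumerate}
\item[$\bullet$] If $s\le n(A,B)$, replace $e$ by the $s$-th arrow from $A$ to $B$, and keep moving.
\item[$\bullet$] Otherwise create a vertex at $p$ with the mark $s-n(A,B)$. Delete $e$, and continue backwards along $\dd_A$ and $\dd_B$ with the two subtrees.
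\end{enumerate}
The first operation is an exchange step of the kind used in the dual network simplex method.

\begin{thm}\label{bijection}
For all $\w$ and $m$, this procedure is a bijection from the stable spanning trees of $\mathcal N$ to the $m$-marked curves in $\mathcal S(\w)$.
\end{thm}
\begin{proof}
Call $p\in\dd_\Sigma$ special if it lies on $\dd_A$ for some $A\ne\emptyset,\Sigma$. We prove by induction on $|\Sigma|$ a statement for every nonspecial $p$: the procedure started at $p$ is a bijection from the $p$-stable trees to the marked curves whose outgoing leg contains $p$. This is trivial for $|\Sigma|=1$.

Let $|\Sigma|>1$. If all the $v_k$ are parallel, there are no trees and no curves. Otherwise move $p$ forwards along $\dd_\Sigma$. Far back the sources have $\vartheta_k(p)<0$, so no tree is $p$-stable, and no outgoing leg contains $p$. Both sets change only at special points.

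Let $p_0\in\dd_A$ be special, and put $B=\Sigma\setminus A$. If several lines $\dd_D$ pass through $p_0$, every rational relation among their vectors $v_D$ also holds among the indicator functions of the sets $D$, because the $\rho_k$ are independent. It follows that $v_A\wedge v_B\ne0$, and that $A,B,\Sigma$ are the only sets whose lines contain $p_0$. Label them so that $v_B\wedge v_A>0$. Then $\vartheta_B$ becomes positive at $p_0$, and $\vartheta_A$ becomes negative.

The trees gained at $p_0$ therefore consist of $p_0$-stable trees on $A$ and on $B$, joined by an arrow from $B$ to $A$. The trees lost consist of the same pairs, joined by an arrow from $A$ to $B$. The first rule matches each lost tree with a gained one, to which it assigns the same marked curve. By \eqref{arrows}, each pair leaves $m\,v_B\wedge v_A$ further gained trees. By the second rule and the induction hypothesis, these correspond bijectively to the marked curves whose last vertex is $p_0$. Those are exactly the curves gained at $p_0$, and no curve is lost.
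\end{proof}

Take $m=1$, and let $M$ be the moduli space of stable representations of $\mathcal N$ with all dimensions equal to one. By the remark after Theorem \ref{mainThm}, each point of $M$ determines a stable spanning tree. We obtain a map
\[
M\to\mathcal S(\w)
\]
whose fibre over $\gamma$ has Euler characteristic $\mult(\gamma)$. This realizes the equality $\chi(M)=N^{\trop}(\w)$ of \cite{rsw} Proposition 4.3 one curve at a time.

We end with arbitrary dimension vectors of $\widetilde K(m)$. Fix $a,b\ge1$, and let $\w=(1^a,1^b)$ have $a$ and $b$ entries equal to $1$. Let $\lambda$ be the framed type for $K(m)$ and $(a,b)$ from section \ref{filtered}, with its weights indexed by $\Sigma$. We have $v_k\wedge v_\Sigma=\theta_k$, and we choose $\rho_k$ very close to $\lambda_k-\theta_k$. Then for $p$ far out on $\dd_\Sigma$, the number $\vartheta_A(p)$ has the sign of $\lambda(A)$ for all $A\ne\emptyset,\Sigma$.

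Consider a rational $K(m)$-curve of type $\lambda$, with its strands labelled by $\Sigma$ compatibly with the weights. By Lemma \ref{trees}(i) it defines a stable spanning tree of $\mathcal N$, and hence a marked curve. Let $\mult_d(\gamma)$ be the number of $m$-markings of $\gamma$ which arise in this way from curves whose lift to $\widetilde K(m)$, framed at $o$, has dimension vector $d$.

\begin{cor}\label{contribution}
For every dimension vector $d$ of $\widetilde K(m)$ over $(a,b)$ with $d_o>0$,
\[
\chi\big(\M^{s,o}_{\widetilde K(m)}(d)\big)=\frac1{(a-1)!\,b!}\sum_{\gamma\in\mathcal S(1^a,1^b)}\mult_d(\gamma).
\]
The $\mult_d(\gamma)$ are nonnegative integers, and $\sum_d\mult_d(\gamma)\le m^{a+b-1}\mult(\gamma)$.
\end{cor}
\begin{proof}
Each rational curve has $(a-1)!\,b!$ labellings. Distinct labelled curves give distinct spanning trees, by the last claim of Theorem \ref{mainThm}, and so distinct marked curves, by Theorem \ref{bijection}. The formula now follows from Corollary \ref{cover}. The bound holds because $\gamma$ has $a+b-1$ vertices, and therefore $m^{a+b-1}\mult(\gamma)$ markings in all.
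\end{proof}

\end{document}
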